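\documentclass[pra,twocolumn,noshowpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Haf{\mathrm{Haf}}
\def\E{\mathbb{E}}
\def\TV{\mathrm{TV}}
\def\HS{\mathrm{HS}}
\def\GHEa{|\mathrm{GHE}|^2_\pm}
\def\GHEm{\mathrm{GHE}_\times}

\begin{document}
\title{Gaussian Boson Sampling with a fixed interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known hardness results for approximate Gaussian Boson Sampling exclude a single classical algorithm that works for nearly all interferometers. They leave open that each interferometer has its own fast simulator, found by preprocessing. Here we exclude this, assuming only the hafnian-of-Gaussians conjecture and an infinite polynomial hierarchy. For any $\gamma>0$ and infinitely many $M$, all but a fraction $\exp(-M^{2-\gamma})$ of the $M$-mode interferometers admit no small classical sampling circuit with inverse-polynomial error, however that circuit is obtained. The exponent $2$ is optimal. For a record of many shots, or one shot of a block-diagonal interferometer, we raise the excluded error from inverse polynomial to exponentially close to one. We also prove the second conjecture of the original proposal, that additive and multiplicative estimation of Gaussian hafnians are equivalent.
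\end{abstract}

\maketitle

\textit{Introduction }
Boson Sampling was proposed by Aaronson and Arkhipov (AA) as a task that linear optics performs naturally and that classical computers should be unable to imitate \cite{AA}. Hamilton \textit{et al.} replaced its single photons by squeezed states and expressed the output probabilities through hafnians \cite{Hamilton,Kruse}. Their argument for the hardness of this Gaussian Boson Sampling (GBS) hides a Gaussian matrix in a Haar random interferometer and then uses two conjectures. The first, the \textit{hafnian-of-Gaussians} conjecture, says that estimating a Gaussian hafnian to multiplicative error ($\GHEm$) is \textsf{\#P}-hard. The second says that this is equivalent to estimating its squared modulus to additive error ($\GHEa$).

Much of this argument has since been made rigorous. Hiding is now a theorem \cite{Deshpande,SMG,Shou,ZhaoHiding}. Anticoncentration of Gaussian hafnians was proved by Zhao and by Pant \cite{Zhao,Pant}, following the work of Koehler and Leung on permanents \cite{KL}, although the second conjecture was left open \cite{Zhao}. The strongest form of the reduction known to us is Theorem~1.4 of Shou \textit{et al.} \cite{Shou}: a polynomial-time sampler that accepts any interferometer and any inverse-polynomial error bound places $\GHEa$ in $\textsf{FBPP}^{\textsf{NP}}$. Average-case hardness itself is known only at much smaller errors, even for permanents \cite{Bouland}.

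These reductions, like their recent application to generative models \cite{Kurkin}, feed a freshly drawn interferometer to the sampler. They therefore exclude only one algorithm that serves nearly all interferometers. An experiment, however, has one interferometer. A classical competitor may study it at length, for instance by training a neural network, and afterwards produce samples quickly. The existing theorems allow this strategy to succeed for \textit{every} interferometer. They also allow samplers with a small constant error. Where constant error has been excluded, as in Ref.~\cite{BMS}, the conjecture was strengthened to constant relative accuracy.

In this Letter we close both gaps without strengthening the first conjecture, and we prove the second. The obstacle is that a sampler tailored to one interferometer cannot be constructed by the reduction. We let the reduction guess it and check the guess, in the spirit of Karp and Lipton \cite{KarpLipton,LFKN}. Amplitudes given by a classical circuit can be checked against a Hamiltonian \cite{Jiang}, but a sampler supplies no phases. Our main step shows that in GBS the photo-count statistics of a \textit{single} interferometer determine the phases of its output state, and do so through a small circuit.

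\textit{Photo-counts and Gaussian hafnians }
We send $K$ squeezed states with equal parameter $r$, and $M-K$ vacua, into $T\in U(M)$. We choose $r$ so that the mean photon number $K\sinh^2r$ is an even integer $N=2n$, with $N^2\le K$. Let $\Pi$ project onto the squeezed inputs and put $B=T\Pi T^t$. For a list $j\in[M]^N$ of output modes, repetitions allowed, $B_j$ is the matrix with entries $B_{j_aj_b}$. The corresponding pattern $\bar n$ has probability \cite{Hamilton,Kruse}
\be
P_T(\bar n)=\mathrm{sech}^K r\,\tanh^N\! r\;|\Haf B_j|^2/\bar n! .
\ee
The distribution $P_T$ also includes all other photon numbers. We rescale by setting
\be
A=\frac{M B}{\sqrt K},\quad h(j)=\frac{\Haf A_j}{\sqrt{(N-1)!!}},\quad w=|h|^2 .
\ee
Up to normalisation, $h$ is the symmetric wave function of the $N$-photon component of the output. We write $\langle f\rangle$ for the average of $f(j)$ over uniform $j\in[M]^N$.

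Two perfect matchings of $N$ points form a union of cycles, a shared edge counting as a cycle. Summing $x^{\#\mathrm{cycles}}$ over one of the matchings gives $x(x+2)\cdots(x+N-2)$. Since $B\bar B$ is a projector of rank $K$, each cycle contributes $x=K$ to $\sum_j|\Haf B_j|^2$ (cf.\ \cite{Ehrenberg}). Hence, for every $T$,
\be
\langle w\rangle=\kappa:=\prod_{i=0}^{n-1}\Big(1+\frac{2i}{K}\Big)=1+O(N^2/K).
\label{kappa}
\ee
If the detected photons are listed in random order, $j$ appears with probability $\nu w(j)/(\kappa M^N)$. Here $\nu$ is the probability of $N$ photons,
\begin{align}
\nu&=\binom{K/2+n-1}{n}\mathrm{sech}^Kr\,\tanh^N\! r\nonumber\\
&\ge \frac{n^ne^{-n}}{n!}\,e^{-2n^2/K}=\Omega(N^{-1/2}).
\label{nu}
\end{align}

We call a symmetric $N\times N$ matrix $X$ \textit{Gaussian} if its entries above the diagonal are independent standard complex Gaussians. The diagonal plays no role. Put $H=\Haf X/\sqrt{(N-1)!!}$, so that $\E|H|^2=1$. In the fourth moment each cycle contributes $x=2$, giving
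\be
\E|H|^4=N!!/(N-1)!!\le N .
\label{fourth}
\ee
We use two published results. Anticoncentration (\cite{Zhao} and Theorem~1.1 of \cite{Pant}) states that for all $t>0$,
\be
\Pr(|H|\le t)\le 2\sqrt{n/\pi}\;t^2\le Nt^2 .
\label{anti}
\ee
Hiding (Theorem~1.1 of \cite{Shou}) states that, for Haar random $T$, a fixed $m\times m$ principal block of $A$ with $m\le K$ is within total variation distance $O(m/\sqrt K)$ of a Gaussian matrix. A uniformly random list $I$ of $m\le\sqrt K$ modes has a repetition with probability at most $m^2/M\le m/\sqrt K$. So for such a list too,
\be
\|\,\mathrm{law}(A_I)-\mathrm{law}(X)\|_\TV=O(m/\sqrt K).
\label{hiding}
\ee

We also use approximate counting \cite{Stockmeyer,JVV}. Suppose a circuit with gates for an oracle $\mathcal O$ computes a nonnegative function. With an $\textsf{NP}^{\mathcal O}$ oracle, its sum over all inputs can be estimated to relative error $\eta$, with failure probability $2^{-k}$, in time polynomial in the circuit size, $1/\eta$ and $k$. A uniformly random input with a prescribed output can likewise be generated, up to error $2^{-k}$.

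\textit{GBS with a fixed interferometer }
Given a Gaussian $X$, the problem $\GHEm$ asks for $\Haf X$ to within $\epsilon|\Haf X|$, and $\GHEa$ asks for $|H|^2$ to within $\epsilon$. Both require success probability $1-\delta$, over $X$ and the random bits, in time $\mathrm{poly}(N,1/\epsilon,1/\delta)$. The hafnian-of-Gaussians conjecture states that if a randomised algorithm with oracle $\mathcal O$ solves $\GHEm$, then $\textsf{P}^{\textsf{\#P}}\subseteq\textsf{BPP}^{\mathcal O}$.

A \textit{sampler} of size $s$ is a Boolean circuit with at most $s$ gates, input and output bits included, that maps random bits to photon patterns. We allow postselection: its distribution $q$ may be conditioned on a flag bit being $1$. Define
\be
d_s(T)=\min_{\text{samplers of size }s}\|q-P_T\|_\TV .
\ee
The minimum is taken separately for each $T$, so unlimited preprocessing is free.

\medskip\noindent\textbf{Theorem 1.} \textit{Assume the hafnian-of-Gaussians conjecture and that the polynomial hierarchy does not collapse. Fix an integer $a\ge1$, a number $0<\gamma<1$ and an efficiently computable $K(M)$ with $M^\gamma\le K\le M$. For infinitely many $M$ there is an even $N\le M^{\gamma/160}$ such that every $T$ outside a set of Haar measure $\exp(-KM^{1-\gamma})$ has the following properties.}

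\textit{(i) Every sampler of size $M^a$ satisfies}
\[
\|q-P_T\|_\TV>M^{-\gamma/2}.
\]

\textit{(ii) For every $L$, every sampler of size $M^a$ that outputs $L$ patterns, correlated in any way, satisfies}
\[
\|q-P_T^{\otimes L}\|_\TV\ge1-\exp(-LM^{-\gamma}/2).
\]

Theorem 1 rests on two unconditional results.

\medskip\noindent\textbf{Theorem 2.} \textit{There is a randomised algorithm with a $\Sigma_3^p$ oracle that has the following property. Let $\lambda$ be an integer above an absolute constant, let $N\le\lambda$ be even, and let $\lambda^{160}\le K\le M\le s$. If}
\be
\E_T\,d_s(T)\le2\lambda^{-50},
\label{hyp}
\ee
\textit{then, given these parameters, the algorithm solves $\GHEa$ at size $N$ with $\epsilon=\delta=1/\lambda$ in time $\mathrm{poly}(s)$.}

\medskip\noindent\textbf{Theorem 3.} \textit{$\GHEa$ and $\GHEm$ are polynomial-time equivalent.}\medskip

The next three sections prove Theorem 2. All implied constants are absolute, and the exponents are not optimised.

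\textit{Certifying amplitudes }
For a symmetric function $\phi$ on $[M]^N$, let $F(\phi)$ be the squared overlap of the normalised vectors $\phi$ and $h$. Define the score
\be
\mathcal S(\phi)=\frac{\sum_{J\in[M]^{N-2}}\big|\sum_{i,i'}\bar B_{ii'}\,\phi(i,i',J)\big|^2}{K\sum_j|\phi(j)|^2},
\label{score}
\ee
with $\mathcal S(0)=F(0)=0$. Both exponentially long sums have nonnegative terms, so they are accessible to approximate counting.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $\mu=(K+N-2)/[K(N-1)]\le4/N$. For every $T$ and every symmetric $\phi$,}
\be
\mu F(\phi)\le\mathcal S(\phi)\le\mu-\frac{2}{N^2}\,[1-F(\phi)].
\label{gap}
\ee

\noindent\textit{Proof.} The case $\phi=0$ is immediate. Otherwise regard $\phi$ as an $N$-photon state, and introduce the pair creation operator
\[
R=\tfrac12\sum_{i,i'}B_{ii'}\hat a_i^\dag\hat a_{i'}^\dag=\tfrac12\sum_{k\le K}\hat c_k^{\dag2},\qquad \hat c_k^\dag=\sum_iT_{ik}\hat a_i^\dag .
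\]
Then $h\propto R^n|0\rangle$ and
\[
\mathcal S(\phi)=\frac{4\,\|R^\dag\phi\|^2}{N(N-1)K\,\|\phi\|^2}.
\]
We have $[R^\dag,R]=\hat N_K+K/2$, where $\hat N_K$ counts the photons in $\hat c_1,\dots,\hat c_K$.

Repeatedly splitting into the kernel of $R^\dag$ and the range of $R$ shows that the $N$-photon space is spanned by vectors $R^m\xi$. Here $R^\dag\xi=0$, and $\hat N_K\xi=d\,\xi$ with $d\le N-2m$. By the commutator, $R^m\xi$ is an eigenvector of $RR^\dag$ with eigenvalue $m(m-1+d+K/2)$.

For $m=n$ the only such vector is $h$, with eigenvalue $n(n-1+K/2)$. For $m\le n-1$ the eigenvalue is at most
\[
m(N-m-1+K/2)\le(n-1)(n+K/2),
\]
which is smaller by $K/2$. Thus $\mathcal S$ is the expectation of a positive semidefinite operator with top eigenvector $h$, top eigenvalue $\mu$ and gap at least $2/[N(N-1)]$. This gives Eq.~\eqref{gap}. \hfill$\square$\medskip

\textit{Amplitudes from photo-counts }
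A \textit{witness} is a circuit with \textsf{SAT} gates that maps a sorted list $j$ to a complex number written in binary. It defines a symmetric function $\phi$. We now turn a sampler into a witness.

\medskip\noindent\textbf{Lemma 2.} \textit{There is an absolute constant $c$ with the following property. Let $x(T)$ be the least value of $1-F(\phi)$ over witnesses of description length at most $s^c$. Under the hypotheses of Theorem 2, $\E_T\,x(T)=O(\lambda^{-7})$.}\medskip

\noindent\textit{Proof.} We construct the moduli, then the phases, and then bound the error.

\textit{(1) Moduli.} For each $T$ take an optimal sampler $q$. For a list $j$ with pattern $\bar n$, put
\[
W_0(j)=\frac{\kappa M^N}{\nu}\,\frac{\bar n!}{N!}\,q(\bar n).
\]
Then $\langle|W_0-w|\rangle\le2\kappa d_s(T)/\nu$. Apply approximate counting to $q(\bar n)$, with relative error $\lambda^{-50}$ and failure probability below $M^{-N}$. Some random seed then works for all $j$, and we hardwire it. The result is a circuit with \textsf{SAT} gates, of size $\mathrm{poly}(s)$, computing a symmetric function $W\ge0$. By Eqs.~\eqref{nu} and \eqref{hyp},
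\be
\E_T\langle|W-w|\rangle=O(\lambda^{-49}).
\label{moduli}
\ee

\textit{(2) Phases.} Choose a reference list $z\in[M]^N$ and probe modes $i_1,\dots,i_D$, with $D=\lambda^{63}$, uniformly and independently of $T$. We join $z$ to $j$ through the hybrids
\[
j^k=(j_1,\dots,j_k,z_{k+1},\dots,z_N),\quad 0\le k\le N,
\]
and estimate each product $y_k=h(j^k)\overline{h(j^{k-1})}$.

Fix $k$, and let $J$ be the list of the $N-1$ entries that $j^k$ and $j^{k-1}$ have in common. Expanding the hafnian along the remaining entry gives
\be
h(i,J)=b_i\cdot v,\qquad b_i=(A_{iJ_1},\dots,A_{iJ_{N-1}}),
\ee
where the dot product is bilinear and $v_\alpha=\Haf A_{J\setminus J_\alpha}/\sqrt{(N-1)!!}$. The vector $v$ is hard to compute, but it does not depend on $i$. Different output modes therefore probe the same $v$ along different known directions. This is a phase retrieval problem, and we use the spectral estimator familiar from that subject \cite{NJS,CLS}. With $u=b_{j_k}$ and $u'=b_{z_k}$, set
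\begin{align}
\Gamma(b)&=(u\cdot\bar b)(b\cdot\bar u')-u\cdot\bar u',\nonumber\\
Y_k&=\frac1D\sum_{l=1}^DW(i_l,J)\,\Gamma(b_{i_l}).
\end{align}
Let $Y_k^0$ be the same sum with $w$ in place of $W$. Our trial amplitude is
\be
\phi_0(j)=\sqrt{W(j)}\;\prod_{k=1}^N\frac{Y_k}{|Y_k|},
\ee
where a factor with $Y_k=0$ is read as $1$.

\textit{(3) The Gaussian model.} Let $j$ also be uniform, and put $I=(j,z,i_1,\dots,i_D)$. By Eq.~\eqref{hiding}, $A_I$ is within distance $\tau=O(\lambda^{-17})$ of a Gaussian matrix. Suppose for now that it is exactly Gaussian. Then $u$, $u'$ and the $b_{i_l}$ are independent standard Gaussian vectors in $\mathbb C^{N-1}$, independent of $v$. For one such vector $b$, Wick's theorem gives
\[
\E_b\,|b\cdot v|^2(u\cdot\bar b)(b\cdot\bar u')=\|v\|^2\,u\cdot\bar u'+(u\cdot v)\overline{(u'\cdot v)} .
\]
Hence $\E_b\,|b\cdot v|^2\Gamma(b)=y_k$. Conditionally on $u,u',v$, the sum $Y_k^0$ is thus an average of $D$ independent unbiased estimates of $y_k$. For the variance we use
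\begin{gather*}
\E_{u,u'}|\Gamma(b)|^2=\|\bar bb^t-\mathbb 1\|_\HS^2\le\|b\|^4+N,\\
\E_b\,|b\cdot v|^4\|b\|^4=2(N+1)(N+2)\|v\|^4,
\end{gather*}
together with $\E|b\cdot v|^4=2\,\E\|v\|^4\le N$ from Eq.~\eqref{fourth}. These give
\be
\E|Y_k^0-y_k|^2=O(N^3/D).
\label{variance}
\ee

\textit{(4) Bad events.} Return to the true law of $T$. Call $(T,I)$ \textit{bad} if $I$ has a repeated entry, or if one of the following holds.
\begin{enumerate}
\item[(a)] $w(j^k)<\lambda^{-17}$ for some $k$.
\item[(b)] $|Y_k^0-y_k|>\lambda^{-22}$ for some $k$.
\item[(c)] An off-diagonal entry of $A_I$ has squared modulus above $\lambda$.
\item[(d)] $D^{-1}\sum_l|W(i_l,J)-w(i_l,J)|>\lambda^{-26}$ for some $k$.
\end{enumerate}
Events (a)--(c) depend only on $A_I$, so we may use the Gaussian model at a cost $\tau$. There, (a) has probability $O(\lambda^{-15})$ by Eq.~\eqref{anti}. Event (b) has probability $O(N^4\lambda^{44}/D)=O(\lambda^{-15})$ by Eq.~\eqref{variance}, and (c) has probability $O(D^2e^{-\lambda})$. For (d), each list $(i_l,J)$ is uniform and independent of $T$. Equation~\eqref{moduli} and Markov's inequality then give probability $O(\lambda^{-22})$. Altogether,
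\be
\Pr(\mathrm{bad})=O(\lambda^{-15}).
\label{bad}
\ee

Outside the bad event, $|\Gamma(b_{i_l})|\le2\lambda^4$. Hence $|Y_k-y_k|\le3\lambda^{-22}$, while $|y_k|\ge\lambda^{-17}$, and so
\[
\Big|\frac{Y_k}{|Y_k|}-\frac{y_k}{|y_k|}\Big|\le\frac{2|Y_k-y_k|}{|y_k|}\le6\lambda^{-5}.
\]
The product of the phases $y_k/|y_k|$ telescopes to $e^{-i\theta}h(j)/|h(j)|$, where $\theta=\arg h(z)$ does not depend on $j$. Using $(\sqrt W-\sqrt w)^2\le|W-w|$, we obtain for every $j$
\be
|\phi_0-e^{-i\theta}h|^2\le2|W-w|+72\lambda^{-8}w+8w\,\mathbb 1_{\rm bad}.
\label{pointwise}
\ee

To control the last term, put $\Lambda=\lambda^8$. Equations~\eqref{fourth} and \eqref{hiding} give
\[
\E[w\mathbb 1_{w\le\Lambda}]\ge1-N/\Lambda-\Lambda\tau .
\]
Since $\E w=\kappa$, it follows that $\E[w\mathbb 1_{w>\Lambda}]=O(\lambda^{-7})$. With Eq.~\eqref{bad},
\[
\E[w\mathbb 1_{\rm bad}]\le\Lambda\Pr(\mathrm{bad})+O(\lambda^{-7})=O(\lambda^{-7}).
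\]
The right-hand side of Eq.~\eqref{pointwise} therefore has mean $O(\lambda^{-7})$.

\textit{(5) Symmetry and size.} Choose a uniformly random total order on $[M]$. Let $\phi(j)$ be $\phi_0$ evaluated on $j$ sorted in this order, so that $\phi$ is symmetric. The functions $h$, $w$ and $W$ are already symmetric. If $j$ has distinct entries, sorting permutes them uniformly at random. If not, every rearrangement of $j$ is bad. The mean of the right-hand side of Eq.~\eqref{pointwise} is thus unchanged by sorting, and
\[
\E\langle|\phi-e^{-i\theta}h|^2\rangle=O(\lambda^{-7}).
\]
As $\langle|h|^2\rangle\ge1$, we have $1-F(\phi)\le\langle|\phi-e^{-i\theta}h|^2\rangle$.

For each $T$, hardwire the best choice of $z$, probes and order, together with the matrix $A$. Evaluating $\phi$ then takes $ND+1$ evaluations of $W$ and polynomially many arithmetic operations. All numbers have at most exponential size, and $|Y_k|\ge\lambda^{-17}/2$ outside the bad event. Polynomially many bits therefore make the rounding errors negligible. The witness has size $\mathrm{poly}(s)$. \hfill$\square$\medskip

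\textit{Approximate GBS }
We can now prove Theorem 2. The algorithm hides its input in an interferometer, searches for the witness of highest score, and evaluates that witness at the hidden position.

We first fix the precision. Generate a matrix $G$ of independent complex Gaussians from uniform real numbers, and let $T=G(G^\dag G)^{-1/2}$, which is Haar distributed. Let $\omega$ consist of the first $\mathrm{poly}(M)$ bits of these numbers. Except with probability $2^{-M}$, the norms of $G$ and $G^{-1}$ are $2^{O(M)}$, and $\omega$ determines $G$ to any required exponential accuracy. We can then compute from $\omega$, in polynomial time, a matrix $\tilde A(\omega)$ within $2^{-2M}$ of $A$ in every entry. Let $[\,\cdot\,]$ denote rounding of the off-diagonal entries to a grid of spacing $2^{-M}$. On input $X$, the algorithm proceeds as follows.

\textit{Step 1.} Using an \textsf{NP} oracle, draw $(\omega,j)$ uniformly subject to $[\tilde A(\omega)_j]=[X]$. Fail if there is no such pair.

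\textit{Step 2.} Using $\omega$ and fresh random bits, but not $j$, find a witness $\phi_*$ of length at most $s^c$ whose score is within $O(\lambda^{-8})$ of the maximum.

\textit{Step 3.} Output $|\phi_*(j)|^2/\langle|\phi_*|^2\rangle$, with the denominator estimated to relative error $\lambda^{-8}$. Output $0$ if $\phi_*=0$.

For Step 2, note that the terms of both sums in Eq.~\eqref{score} are computable in $\textsf{FP}^{\textsf{NP}}$. Using $\tilde A$ in place of $A$ changes every score by an exponentially small amount. Approximate counting with a $\Sigma_2^p$ oracle thus estimates any score to within $O(\lambda^{-8})$. We take the failure probability so small that one random seed works for all witnesses at once, except with probability $2^{-M}$. With the seed fixed, the estimated score is an $\textsf{FP}^{\Sigma_2^p}$ function of the witness. A $\Sigma_3^p$ oracle finds its first maximiser. Step 3 needs only a $\Sigma_2^p$ oracle.

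Consider first the ideal experiment, in which $(T,\omega)$ has its original law and $j$ is uniform and independent. Apart from the exponentially rare failures above, Lemma 1 gives
\begin{align*}
\mu[1-x(T)]-O(\lambda^{-8})&\le\mathcal S(\phi_*)\\
&\le\mu-2[1-F(\phi_*)]/N^2 .
\end{align*}
Therefore $1-F(\phi_*)\le2Nx(T)+O(\lambda^{-6})$. By Lemma 2, this has mean $O(\lambda^{-6})$.

Two pure states with squared overlap $F$ give outcome distributions within $\ell_1$ distance $2\sqrt{1-F}$. Since $j$ is independent of $\phi_*$, we find with Eq.~\eqref{kappa} that
\be
\E\left|\frac{|\phi_*(j)|^2}{\langle|\phi_*|^2\rangle}-w(j)\right|=O(\lambda^{-3}).
\ee
By Markov's inequality, the output is within $1/(2\lambda)$ of $w(j)$, except with probability $O(\lambda^{-2})$.

It remains to compare this with the real experiment. A Gaussian entry lies within $2^{-2M}$ of a rounding boundary with probability $O(2^{-M})$. By Eq.~\eqref{hiding}, the ideal law of $[\tilde A(\omega)_j]$ is then within $O(N/\sqrt K)$ of the law of $[X]$. Step 1 samples the ideal conditional law of $(\omega,j)$ given this rounded matrix. For the analysis, draw $T$ from its conditional law given $\omega$. The real and ideal laws of $(T,\omega,j)$ then differ by $O(N/\sqrt K)$.

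Except with probability $O(\lambda^{-2})$, the off-diagonal entries of $X$ are at most $\lambda$ in modulus and are within $O(2^{-M})$ of those of $A_j$. In that case $|H|^2$ and $w(j)$ differ by at most $2^{-M}\lambda^{O(N)}<1/(2\lambda)$. The total failure probability is $O(\lambda^{-2})$, which is below $1/\lambda$ for large $\lambda$. This proves Theorem 2. \hfill$\square$\medskip

\textit{The phase of the hafnian }
We prove Theorem 3 by adapting the argument of AA for permanents \cite{AA}. One direction is immediate. We have $|H|^2\le2/\delta$ with probability at least $1-\delta/2$. Solving $\GHEm$ with parameters $\epsilon\delta/6$ and $\delta/2$ therefore solves $\GHEa$.

For the converse, let $f_m$ be the hafnian of the leading $m\times m$ block of $X$, for $m=2,4,\dots,N$, and put $f_0=1$. Adding $t$ to the entries $(m-1,m)$ and $(m,m-1)$ turns $f_m$ into $f_m+tf_{m-2}$, and
\be
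f_m\bar f_{m-2}=\frac14\sum_{t\in\{\pm1,\pm i\}}t\,|f_m+tf_{m-2}|^2 .
\label{polar}
\ee
Run the solver for $\GHEa$, with parameters $\epsilon'$ and $\delta'$, on these $2N$ shifted blocks and on $X$ itself. The density of a shifted block relative to the Gaussian law has second moment $e^2$. By the Cauchy--Schwarz inequality, each call fails with probability at most $e\sqrt{\delta'}$. If no call fails, Eq.~\eqref{polar} gives $f_m\bar f_{m-2}$ to within $\epsilon'(m-1)!!$.

By Eq.~\eqref{anti}, except with probability $\delta/4$, every $m$ satisfies
\[
|f_m|^2\ge(m-1)!!\;\delta/(2N^2).
\]
Each product $f_m\bar f_{m-2}$, and also $|f_N|^2$, is then known to relative error $2\epsilon'N^{5/2}/\delta$. The phases of these products multiply to the phase of $f_N$. Taking $\epsilon'=\epsilon\delta/(CN^4)$ and $\delta'=(\delta/CN)^2$, with a large constant $C$, solves $\GHEm$. \hfill$\square$\medskip

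\textit{The fraction of simulable interferometers }
We now prove Theorem 1(i). Put $\lambda=\lfloor M^{\gamma/160}\rfloor$ and $s=M^{a+1}$. Suppose that Eq.~\eqref{hyp} holds for all large $M$ and all even $N\le\lambda$. Given $N$, $\epsilon$ and $\delta$, we can choose $M$ polynomially large so that $\lambda\ge\max(N,1/\epsilon,1/\delta)$. Theorems 2 and 3 then solve $\GHEm$ with a $\Sigma_3^p$ oracle. By the conjecture and Toda's theorem \cite{Toda},
\[
\textsf{PH}\subseteq\textsf{P}^{\textsf{\#P}}\subseteq\textsf{BPP}^{\Sigma_3^p}\subseteq\Sigma_5^p ,
\]
contrary to assumption. So for infinitely many $M$ there is an even $N\le\lambda$ with
\be
\E_T\,d_s(T)>2\lambda^{-50}.
\label{mean}
\ee

To pass from the mean to almost every $T$, we show that $d_s$ varies slowly. The normalised $m$-photon component of the output is $T^{\otimes m}\Psi_m$, where $\Psi_m$ is that of the input. The state $\Psi_m$ is invariant under real orthogonal mixing of the squeezed modes, so its one-photon density matrix is $\Pi/K$. Replacing $T$ by $T'$ one tensor factor at a time gives
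\[
\|(T^{\otimes m}-T'^{\otimes m})\Psi_m\|\le m\,\|(T-T')\Pi\|_\HS/\sqrt K .
\]
The distribution of $m$ does not depend on $T$ and has mean $N$. Therefore
\be
\|P_T-P_{T'}\|_\TV\le\frac{N}{\sqrt K}\,\|(T-T')\Pi\|_\HS ,
\label{lip}
\ee
and $d_s$ is Lipschitz with constant $\ell=N/\sqrt K$.

On $U(M)$, a function with Hilbert--Schmidt Lipschitz constant $\ell$ falls below its mean by $t$ with probability at most $\exp[-(M-2)t^2/(24\ell^2)]$ (Theorem~5.17 of \cite{Meckes}). With Eq.~\eqref{mean}, for large $M$,
\be
\Pr\big(d_s(T)\le\lambda^{-50}\big)\le e^{-(M-2)K/(24\lambda^{102})}\le e^{-KM^{1-\gamma}}.
\ee
Since $\lambda^{-50}\ge M^{-\gamma/2}$, this proves (i), even for size $M^{a+1}$.

The bound on the exceptional set is nearly optimal. For $T=\mathbb 1$ the output is a product distribution. A circuit of size $M^2$ samples it to within $\epsilon/2$, where $\epsilon=M^{-\gamma/2}$. By Eq.~\eqref{lip}, the same circuit has error at most $\epsilon$ whenever $\|(T-\mathbb 1)\Pi\|_\HS\le\rho\sqrt K$, with $\rho=\epsilon/(2N)$. The matrices $T\Pi$ lie on a sphere of radius $\sqrt K$ in $\mathbb R^{2MK}$. They are covered by $(3/\rho)^{2MK}$ balls of radius $\rho\sqrt K$ centred at such matrices, and by invariance these balls have equal measure. For $a\ge2$, the fraction of interferometers that violate (i) therefore lies between $\exp[-O(KM\log M)]$ and $\exp(-KM^{1-\gamma})$. For $K=M$ this is the optimality of the exponent $2$.

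\textit{Errors close to one }
Hardness for a fixed $T$ allows us to hardwire a favourable history of earlier shots. This yields Theorem 1(ii) by a standard product estimate.

Take $T$ with $d_s(T)>\epsilon=M^{-\gamma/2}$, where $s=M^{a+1}$. Let $q$ be the law of $(\bar n_1,\dots,\bar n_L)$ under a sampler of size $M^a$. Fix $k$ and any history $\bar n_{<k}$ of nonzero probability. Postselecting on this history and keeping only $\bar n_k$ defines a sampler of size $O(M^a)\le s$. Hence $q(\,\cdot\,|\bar n_{<k})$ is further than $\epsilon$ from $P_T$.

The overlap $\beta(p,p')=\sum\sqrt{pp'}$ of two distributions satisfies
\[
1-\|p-p'\|_\TV\le\beta(p,p')\le\sqrt{1-\|p-p'\|_\TV^2}.
\]
Each conditional law thus has overlap at most $e^{-\epsilon^2/2}$ with $P_T$. Summing over $\bar n_L$, then over $\bar n_{L-1}$, and so on, gives
\begin{align}
\beta(q,P_T^{\otimes L})&=\sum_{\bar n_1,\dots,\bar n_L}\prod_{k=1}^L\sqrt{q(\bar n_k|\bar n_{<k})P_T(\bar n_k)}\nonumber\\
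&\le e^{-L\epsilon^2/2}.
\end{align}
This completes the proof of Theorem 1. \hfill$\square$\medskip

The distribution $P_T^{\otimes L}$ is also the output of a \textit{single} shot of the block-diagonal interferometer $T\oplus\dots\oplus T$ on $M'=LM$ modes. Take $L$ to be a large power of $M$. It follows, under the same assumptions and for any $\gamma>0$, that no polynomial-time classical algorithm samples GBS on all $M'$-mode interferometers even with error $1-\exp(-M'^{\,1-\gamma})$. In particular, every constant error below one is excluded.

\textit{Conclusions }
We have shown that the hardness of approximate GBS belongs to individual interferometers. Under the hafnian-of-Gaussians conjecture alone among the hafnian conjectures of Ref.~\cite{Hamilton}, and an infinite polynomial hierarchy, it holds for all but an exponentially small fraction of them. It survives unlimited preprocessing and postselection, and over many shots it persists to errors exponentially close to one. The price, compared with Refs.~\cite{Hamilton,Shou}, is a collapse of the hierarchy at the fifth level rather than the third, and a larger polynomial relating modes to photons.

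We have not proved the hafnian-of-Gaussians conjecture. As usual for this type of argument, the conclusion holds for infinitely many sizes rather than for all. It concerns lossless devices with many more squeezers than photons, so it covers neither the regime $K\approx N$ nor present experiments. For a single shot of a Haar random interferometer, the excluded error remains inverse polynomial. Lemma 1 does not rely on the dilute regime, so the main step towards denser regimes would be a version of Lemma 2 that does not use Gaussian hiding.

\end{document}
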